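\documentclass[aps,prb,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dynamical quantum phase transitions of the noise-averaged return rate:
Band-edge singularities and an exact phase boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Comment by Sirker~\cite{Comment} and the Reply by Ansari
\textit{et al.}~\cite{Reply} both suggest that ordinary noise averages remove
the dynamical quantum phase transitions (DQPTs) that follow a noisy ramp. The
Reply retains them by substituting a pure state with the averaged populations.
We prove that no such substitution is needed. For two-band chains with white or
colored Gaussian noise, we find every time at which the return rate, averaged
over realizations, fails to be smooth. These times are set by the stationary
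points of the final band and are independent of the noise. The generic exponent
is $3/2$. A stationary point contributes if and only if it satisfies an explicit
speed-limit inequality. For the extended $XY$ ramp under dispute, the averaged
rate has DQPTs at every nonzero noise strength when the sweep velocity is below
$v_*=80/\arctan(49/10)\approx58.4$, and it is analytic above $v_*$. This region
strictly contains that of the population-matched protocol, whose reported
boundary is at most $9.06$. For slow ramps with white noise, the rate of a
single realization converges to a closed form that has the same singularities.
\end{abstract}

\maketitle

\paragraph*{Common ground and the remaining question.}
A DQPT is a nonanalyticity of the return rate as a function of
time~\cite{Heyl}. Reference~\cite{Ansari} reported DQPTs after a noisy ramp.
The Comment~\cite{Comment} traced them to the replacement of a mixed state by a
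pure one, and showed that the Uhlmann-Bures fidelity of mixed two-level states
has no zeros. The Reply~\cite{Reply} accepted this theorem and defended its own
observable as a separate two-stage protocol. We dispute neither the two-level
theorem nor the consistency of that protocol. Our question is whether
singularities survive when the return rate of the state that the ramp actually
produces is averaged over the noise.
\\

\paragraph*{Approaches to noise averaging.}
Let $p_k$ be the excitation probability of mode $k$ in one realization, let
$z_k=2p_k-1$, and let $\pm\eps_k$ be the final energies. The echo of the mode is
\begin{equation}
L_k(t)=\cos^2(\eps_kt)+z_k^2\sin^2(\eps_kt).
\label{eq:L}
\end{equation}
The noise average $\av{\cdot}$ can be taken at three stages.
\begin{enumerate}
\item \textit{Averaging the state or the echo of each mode.}
Neither the two-level fidelity nor $\av{L_k(t)}$ then has
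zeros~\cite{Comment,Reply,JABS}.

\item \textit{Averaging the populations.}
Here $z_k$ is replaced by $\av{z_k}$ in Eq.~\eqref{eq:L}, and singularities
require $\av{p_k}=1/2$ for some $k$~\cite{Ansari,Reply}.

\item \textit{Averaging the return rate.}
This is Case~3 of the Comment:
\begin{equation}
\bar g(t)=\av{g_R(t)},\quad
g_R(t)=-\frac1{2\pi}\int_0^\pi\! dk\,\ln L_k(t).
\label{eq:g}
\end{equation}
\end{enumerate}
We study the third average. Single realizations were shown numerically to have
DQPTs in Ref.~\cite{JLEJ}. The closest earlier work is Ref.~\cite{JABS}, which
introduced $\bar g$ for this problem and simulated it. That paper and the
Comment argue that $\bar g$ is smooth, because the critical times differ between
realizations. This argument misses one effect. The random critical times fill
intervals, and the ends of these intervals can be fixed by the band.

Intervals of critical times with singular end points are known in clean
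two-dimensional systems~\cite{VD,SK}. Here the noise plays the part of the
second momentum. Static disorder is also known to spread the zeros of the echo
over areas~\cite{VO} and to change critical exponents~\cite{THH}.
\\

\paragraph*{Model and noise.}
During the ramp, $0\le s\le T$, the modes $0\le k\le\pi$ evolve with
\begin{equation}
H_k(s)=[a_k+h(s)+R(s)]\,\sigma^z+\Delta_k\sigma^x .
\label{eq:H}
\end{equation}
The functions $a_k$ and $\Delta_k$ are real analytic on the real line, and
$a_k$ and $\Delta_k^2$ are even and $2\pi$-periodic. The smooth field $h(s)$
runs from $h_i$ to $h_f$. We assume that
\[
\eps^i_k=\sqrt{(a_k+h_i)^2+\Delta_k^2},\quad
\eps_k=\sqrt{(a_k+h_f)^2+\Delta_k^2}
\]
never vanish. The gap may close during the ramp. The chain starts in the ground
state at field $h_i$. After the ramp it evolves without noise at field $h_f$ for
a time $t\ge0$.

The noise is centered, stationary and Gaussian, with
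$\av{R(s)R(0)}=\int\frac{d\omega}{2\pi}S(\omega)e^{i\omega s}$ and
\begin{equation}
c_1(1+\omega^2)^{-\nu}\le S(\omega)\le c_2
\label{eq:S}
\end{equation}
for some $c_1,c_2>0$ and some integer $\nu\ge0$. This covers white noise,
$S=\xi^2$, and Ornstein-Uhlenbeck noise of any nonzero strength.
\\

\paragraph*{Averaged dynamical free energy.}
Define
\begin{equation}
\begin{gathered}
\Theta_k=\beta^i_k+\beta^f_k+2|\Delta_k|T,\\
\beta^i_k=\arcsin\frac{|\Delta_k|}{\eps^i_k},\qquad
\beta^f_k=\arcsin\frac{|\Delta_k|}{\eps_k}.
\end{gathered}
\label{eq:Theta}
\end{equation}
We call a mode \emph{active} if $\Theta_k>\pi/2$. This condition involves
neither the noise nor the shape of the ramp.

A \emph{stationary point} is a zero $k_*\in[0,\pi]$ of $d\eps_k/dk$. The points
$0$ and $\pi$ are always stationary. If the band is not flat, then on each side
of $k_*$ that lies in $[0,\pi]$ we have
$\eps_k-\eps_{k_*}\simeq\kappa|k-k_*|^r$, with $\kappa\ne0$ and an integer
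$r\ge2$. We write $x_n=(n+\frac12)\pi$ for $n=0,1,\dots$, and
$[x]_+=\max(x,0)$. ``Smooth'' means infinitely differentiable. We prove the
following five statements.

\begin{enumerate}
\item[(A)] Near $z=0$ the variable $z_k$ has a smooth probability density. Its
value $f_k$ at $z=0$ is positive if and only if $k$ is active.

\item[(B)] Suppose that the band is not flat. Then $\bar g$ fails to be smooth
at $t_*$ if and only if $t_*=x_n/\eps_{k_*}$ for some $n$ and some active
stationary point $k_*$. Near such a time, up to a smooth function,
\begin{gather}
\bar g(t)=-\sum \mathcal C\,
\big[-\mathrm{sgn}(\kappa)(t-t_*)\big]_+^{1+1/r}\,[1+o(1)],
\nonumber\\
\mathcal C=\frac{2r}{r+1}\,f_{k_*}\eps_{k_*}
\Big(\frac{\eps_{k_*}}{|\kappa|\,t_*}\Big)^{1/r}.
\label{eq:main}
\end{gather}
The sum runs over the sides of all active stationary points that have $t_*$ as
a critical time. An ordinary band edge has $r=2$ and gives the exponent $3/2$.

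\item[(C)] If the band is flat, $\eps_k=\eps$, and some mode is active, then
$\bar g$ has a cusp with leading term $-\eps|t-t_*|\int_0^\pi f_k\,dk$ at each
$t_*=x_n/\eps$.

\item[(D)] If $\Theta_k<\pi/2$ for all $k$, then $\bar g$ is real analytic at
all times.

\item[(E)] Take white noise of fixed strength and a linear ramp between fixed
$h_i$ and $h_f$. Suppose that the band is not flat and $\Delta_k\not\equiv0$.
As $T\to\infty$, $f_k\to1/2$ wherever $\Delta_k\neq0$. Moreover, for each $t$,
the rate $g_R(t)$ converges in mean square to
\begin{equation}
g_\infty(t)=\frac1\pi\int_0^\pi dk\,\big(1-\vartheta_k\cot\vartheta_k\big),
\label{eq:ginf}
\end{equation}
where $\vartheta_k=\arcsin|\sin\eps_kt|$. This function obeys
Eq.~\eqref{eq:main} with $f_{k_*}=1/2$ at every stationary point.
\end{enumerate}
In the derivations $c$ and $C$ are positive constants that may change from line
to line, and we omit the index $k$ when it is fixed.
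\\

\paragraph*{Landau-Zener analysis with an arbitrary noise path.}
Put $W(s)=\int_0^sR$ and $X(s)=\int_0^s(a+h)+W(s)$. The Bloch equation is
$\dot{\bm w}=2(\Delta\bm e_x+\dot X\bm e_z)\times\bm w$. With $u=w_x+iw_y$ it
becomes
\begin{equation}
\dot w_z=2\Delta w_y,\qquad
\frac{d}{ds}\big(e^{-2iX}u\big)=-2i\Delta\,e^{-2iX}w_z .
\label{eq:bloch}
\end{equation}
This form is meaningful for every continuous $X$. For white noise it gives the
Stratonovich solution, whose average obeys the master equation of
Refs.~\cite{Ansari,Comment,Reply}. Let $\bm m(s)$ be the solution that starts in
the ground state, and let $\bm n$ be the unit vector along the final field. Then
$z=\bm n\cdot\bm m(T)$.

We need a version of the speed limit for a two-level system with an unbounded
longitudinal control~\cite{Hegerfeldt}. Let $\bm e$ be the pole $\pm\bm e_z$
nearest to $\bm m(0)$, and let $\bm n'=\pm\bm n$ be chosen nearest to $\bm e$.
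The angles from $\bm e$ to $\bm m(0)$ and to $\bm n'$ are $\beta^i$ and
$\beta^f$. By Eq.~\eqref{eq:bloch}, the point $(e^{-2iX}u,w_z)$ moves on the
unit sphere with speed at most $2|\Delta|$. The polar angle of $\bm m$ therefore
changes by at most $2|\Delta|T$. For every noise path,
\begin{equation}
\bm n'\cdot\bm m(T)\ge\cos\Theta\qquad\text{if }\Theta\le\pi .
\label{eq:limit}
\end{equation}

Now let $\Theta>\pi/2$, so that $\Delta\ne0$ and $\beta^i,\beta^f>0$. Consider
first a piecewise constant $X$. Between jumps $\bm m$ rotates about $\bm e_x$ at
the rate $2\Delta$, and a jump rotates it about $\bm e_z$ by any chosen angle.
Moving along a meridian and reversing once, we reach any polar angle
$\theta\le\pi$, measured from $\bm e$, with
$\beta^i\le\theta\le\beta^i+2|\Delta|T$. A last jump sets the azimuth.

For $\theta=\beta^i$ and the azimuth of $\bm n'$, the angle to $\bm n'$ is
$|\beta^i-\beta^f|<\pi/2$. For
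$\theta=\min(\beta^i+2|\Delta|T,\pi-\beta^f)$ and the opposite azimuth, it is
$\min(\Theta,\pi)>\pi/2$. Smoothing the jumps at fixed $X(0)$ and $X(T)$ changes
$\bm m(T)$ arbitrarily little. Hence an active mode admits smooth noise paths
$W_\pm$ with
\begin{equation}
z(W_-)<0<z(W_+).
\label{eq:signs}
\end{equation}
\\

\paragraph*{Distribution of the excitation probability.}
If $\Delta_k=0$, then $|z_k|=1$ and statement (A) is trivial. So let $k$ range
over a compact set on which $\Delta_k\ne0$. Write $R=K\eta$, where $\eta$ is
unit white noise on the real line and $K$ multiplies Fourier transforms by
$\sqrt{S(\omega)}$. Let $D$ be the Malliavin derivative with respect to $\eta$.
It takes values in $L^2(\mathbb R)$, with scalar product $(\cdot,\cdot)$ and
norm $\|\cdot\|$.

Let $\mathbb D$ be the class of random variables whose derivatives of all orders
have all moments. We use three standard facts, each of which comes with bounds
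on the corresponding norms~\cite{Nualart}.
\begin{enumerate}
\item $\mathbb D$ is an algebra, closed under smooth functions with bounded
derivatives.
\item If $G\in\mathbb D$ and $1/G$ has all moments, then $1/G\in\mathbb D$.
\item For an $L^2$-valued $V$ of this class there is $D^*V\in\mathbb D$ with
$\av{(DG,V)}=\av{G\,D^*V}$ for all $G\in\mathbb D$.
\end{enumerate}
The Dyson series of Eq.~\eqref{eq:bloch} shows that $z$ is a smooth function of
$k$ and $W\in C[0,T]$, with each derivative bounded. The Hilbert-Schmidt norm of
a bounded $j$-linear form, restricted to the noise, equals its root mean square
on $j$ independent copies of $W$, and so it is finite. Therefore $z$ and all its
$k$ derivatives belong to $\mathbb D$.

Variation of constants shows that a shift $\delta R$ changes $z$ at first order
by $2\int_0^T w_z\,\delta R\,ds$. Here $\bm w$ solves Eq.~\eqref{eq:bloch} with
$\bm w(T)=\bm m(T)\times\bm n$. Extending $w_z$ by zero outside $[0,T]$, we have
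\begin{equation}
Dz=2Kw_z,\qquad |\bm w|^2=1-z^2 .
\label{eq:Dz}
\end{equation}

The key step is a lower bound on $\|Kw_z\|$, in the spirit of the probabilistic
proof of H\"ormander's theorem~\cite{Nualart}. Take any solution with
$|\bm w|=1$, and set
\[
M_{y,z}=\max_s|w_{y,z}|,\qquad
\Lambda=1+\sup_{s\ne s'}\frac{|X(s)-X(s')|}{|s-s'|^{1/4}} .
\]
Since $|\dot w_z|\le2|\Delta|$, there is an interval of length $cM_z$ on which
$|w_z|\ge M_z/2$. Let $\psi$ be a fixed bump function rescaled to this interval.
Then $|(w_z,\psi)|\ge cM_z^2$, while Eq.~\eqref{eq:S} gives
$\|K^{-1}\psi\|\le CM_z^{1/2-\nu}$. The Cauchy-Schwarz inequality yields
\begin{equation}
\|Kw_z\|\ge cM_z^{\nu+3/2}.
\label{eq:b1}
\end{equation}

Next, Eq.~\eqref{eq:bloch} gives $|u(s)-u(s')|\le C\Lambda|s-s'|^{1/4}$. Thus
$|w_y|\ge M_y/2$ on an interval of length $c(M_y/\Lambda)^4$. Integrating
$\dot w_z=2\Delta w_y$ over it gives $M_z\ge cM_y^5\Lambda^{-4}$. For
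$M=\max(M_y,M_z)$ it follows that
\begin{equation}
M^5\le C\Lambda^4M_z .
\label{eq:b2}
\end{equation}

Suppose that $M\le1/2$. Then $|w_x|\ge1/\sqrt2$ throughout the ramp, so the
phase of $u$ stays within $\sqrt2M$ of $0$ or of $\pi$. The phase of
$e^{-2iX}u$ changes at a rate of at most $2\sqrt2|\Delta|M$. The two phases
differ by $2X$, and $X(0)=0$, so $\|X\|_\infty\le CM$. Hence, for any value of
$M$, we have $\min(1,\|X\|_\infty)\le CM$. With
Eqs.~\eqref{eq:Dz}--\eqref{eq:b2} this gives
\begin{equation}
\|Dz\|^2\ge c\,(1-z^2)
\Big[\frac{\min(1,\|X\|_\infty)^5}{\Lambda^4}\Big]^{2\nu+3}.
\label{eq:nondeg}
\end{equation}

The inverse of the square bracket has all moments, for two reasons. First,
$\av{[W(s)-W(s')]^2}\le c_2|s-s'|$, so $\Lambda$ has all moments by Kolmogorov's
criterion. Second, $S>0$ implies that the values of $X$ at any $j$ distinct
positive times form a nondegenerate Gaussian vector. Hence
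$\mathrm{Prob}(\|X\|_\infty\le x)\le C_jx^j$ for every $j$.

Choose a smooth $\tilde\chi\ge0$ that vanishes for $|z|\le1/2$ and equals $1$
for $|z|\ge3/4$. By Eq.~\eqref{eq:nondeg}, the vector
$V=Dz/[\|Dz\|^2+\tilde\chi(z)]$ is of class $\mathbb D$, and $(Dz,V)=1$ when
$|z|\le1/2$. For $G\in\mathbb D$ and smooth $\phi$ supported in $[-1/2,1/2]$,
integration by parts gives
\[
i\lambda\av{e^{i\lambda z}\phi(z)G}
=\av{e^{i\lambda z}[\phi(z)D^*(GV)-\phi'(z)G]}.
\]
Both terms on the right have the same form as the average on the left. By
iteration, every such average decays faster than any power of $\lambda$.

Fix a smooth $\chi$ supported in $[-1/2,1/2]$ with $\chi=1$ on $[-1/3,1/3]$, and
set
\begin{equation}
\hat F(k,\lambda)=\av{\chi(z_k)e^{i\lambda z_k}}.
\label{eq:Fhat}
\end{equation}
Each $k$ derivative of $\hat F$ is a finite sum of such averages times powers of
$\lambda$, so it also decays rapidly. The inverse Fourier transform $F(k,z)$ is
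therefore smooth in both variables. For $|z|<1/3$ it is the density of $z_k$,
and $f_k=F(k,0)$. At fixed $k$ and $T$, the bounds on the $z$ derivatives of $F$
are uniform in the initial Bloch vector and in ramps with bounded $\max|h|$.

Suppose that $k_0$ is not active. Then $\beta^i,\beta^f<\pi/2$, so the signs
chosen in $\bm e$ and $\bm n'$ are constant near $k_0$. By Eq.~\eqref{eq:limit},
$F$ vanishes on an open set whose closure contains $(k_0,0)$. Thus
\begin{equation}
\text{all derivatives of $F$ vanish at $(k_0,0)$,}
\label{eq:flat}
\end{equation}
and in particular $f_{k_0}=0$.

Suppose instead that $k$ is active. By Eq.~\eqref{eq:S}, every smooth function
on $[0,T]$ is the restriction of $K\varphi$ for some $\varphi\in L^2$. So every
smooth path that starts at zero lies in the Cameron-Martin space of $W$. The
support of a centered Gaussian measure is the closure of that
space~\cite{Bogachev}. With $Y=W_+-W_-$, Eq.~\eqref{eq:signs} then shows that
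the open condition $z(W)<0<z(W+Y)$ has positive probability.

Because $Y$ is a Cameron-Martin path, we can write $W=W^\perp+\alpha Y$, where
$\alpha$ is a nondegenerate Gaussian number independent of $W^\perp$. For some
$\alpha_0$, the function $\alpha\mapsto z(W^\perp+\alpha Y)$ has a zero in
$[-\alpha_0,\alpha_0]$ with positive probability. This function has a
deterministic Lipschitz constant. Integrating over $\alpha$ gives
$\mathrm{Prob}(|z|\le x)\ge cx$ for small $x$. Hence $f_k>0$, which completes
the proof of (A).
\\

\paragraph*{The cusp of one averaged mode.}
Let $\Phi(k,x)=\av{\ln(\cos^2x+z_k^2\sin^2x)}$, so that
$\bar g(t)=-\frac1{2\pi}\int_0^\pi dk\,\Phi(k,\eps_kt)$. For $\Delta_k\ne0$ and
small $y$,
\begin{align*}
\Phi(k,x_n+y)={}&\ln\cos^2y+\Psi(k,|\tan y|)\\
&+\av{[1-\chi(z_k)]\ln(z_k^2+\tan^2y)},
\end{align*}
where $\Psi(k,b)=\int dz\,F(k,z)\ln(z^2+b^2)$. The first and last terms are
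smooth in $(k,y)$. For $b>0$ we have
$2b/(z^2+b^2)=\int d\lambda\,e^{i\lambda z-|\lambda|b}$, and so
\[
\partial_b\Psi(k,b)=\int d\lambda\,\hat F(k,\lambda)\,e^{-|\lambda|b}.
\]
Thus $\Psi$ is smooth up to $b=0$, with
\[
\partial_b^{2j+1}\Psi(k,0)=2\pi(-1)^j\partial_z^{2j}F(k,0).
\]

Extend $\Psi$ smoothly to $b<0$, and split it into even and odd parts in $b$.
Setting $B(k,y)=\Psi_{\rm odd}(k,\tan y)/y$, we obtain
\begin{equation}
\begin{gathered}
\Phi(k,x_n+y)=A(k,y)+|y|\,B(k,y),\\
B(k,0)=2\pi f_k ,
\end{gathered}
\label{eq:cusp}
\end{equation}
with $A$ and $B$ smooth. If $k_0$ is not active, Eq.~\eqref{eq:flat} implies
that all derivatives of $B$ vanish at $(k_0,0)$. The noise average thus gives
\emph{every} active mode a cusp, at times that do not depend on the noise.
\\

\paragraph*{Summation over the modes.}
Fix $t_*>0$ and use a smooth partition of unity in $k$. It is enough to treat a
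small neighborhood of each point $k_0$.

If $\cos(\eps_{k_0}t_*)\ne0$, then $L_k(t)$ has a positive lower bound near
$(k_0,t_*)$ that holds for all noise paths. By Eq.~\eqref{eq:limit}, the same is
true if $\Delta_{k_0}=0$. In both cases the contribution to $\bar g$ is smooth.

Otherwise $\eps_{k_0}t_*=x_n$ for some $n$, and Eq.~\eqref{eq:cusp} applies with
$y=\eps_kt-x_n$. Only the term $|y|B$ can be singular. If $k_0$ is not
stationary, it lies inside $(0,\pi)$, and we can use $y$ as the integration
variable. The factor $|y|$ then no longer depends on $t$, and the contribution
is again smooth.

Finally, let $k_0=k_*$ be stationary in a band that is not flat. On each side,
choose a smooth coordinate $q\ge0$ with $\eps_k=\eps_{k_*}+\kappa q^r$ and
$q\simeq|k-k_*|$. Then
\[
|y|=t|\kappa|\,|q^r-\tau|,\qquad
\tau=-\frac{\eps_{k_*}(t-t_*)}{\kappa t}.
\]
Let $\tilde B(q,t)$ be the product of $B$, the Jacobian and the cutoff, which we
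take equal to $1$ near $k_*$. It is smooth, and
$\tilde B(0,t_*)=2\pi f_{k_*}$. In the identity
$|q^r-\tau|=(q^r-\tau)+2[\tau-q^r]_+$, the first term contributes a smooth
function of $t$. With $q=\tau^{1/r}\zeta$, the second contributes
\begin{equation}
-\frac{t|\kappa|}{\pi}\,[\tau]_+^{1+1/r}
\int_0^1\! d\zeta\,(1-\zeta^r)\,\tilde B\big([\tau]_+^{1/r}\zeta,t\big).
\label{eq:edge}
\end{equation}

If $k_*$ is not active, $\tilde B$ vanishes to infinite order at $(0,t_*)$. All
$t$ derivatives of Eq.~\eqref{eq:edge} then tend to zero at $t_*$, so it is
smooth. If $k_*$ is active, we use $\int_0^1(1-\zeta^r)\,d\zeta=r/(r+1)$ and
obtain the corresponding term of Eq.~\eqref{eq:main}. All these terms are
negative, so they cannot cancel. Their exponents lie in $(1,3/2]$, so $\bar g$
is not twice differentiable at $t_*$. This proves (B).

For a flat band, $y=\eps(t-t_*)$ does not depend on $k$, and integrating
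Eq.~\eqref{eq:cusp} gives (C). Under the hypothesis of (D),
Eq.~\eqref{eq:limit} gives $|z_k|\ge c$ for all modes and all noise paths. Then
$\mathrm{Re}\,L_k(t)\ge c^2/2$ in a fixed complex strip around the real $t$
axis, and $\bar g$ is holomorphic there. This proves (D).

The order of the noise average and the thermodynamic limit does not matter. The
density $F$ is bounded on the compact set $\Theta_k\ge\pi/4$, and
$|z_k|\ge1/\sqrt2$ elsewhere. Hence $\mathrm{Prob}(|z_k|\le x)\le Cx$ uniformly
in $k$. Since $0\le-\ln L_k\le-\ln z_k^2$, truncating $-\ln L_k$ at a level
$\Omega$ costs at most $Ce^{-\Omega/2}$ on average. The truncated function is
continuous in $k$, so its Riemann sums converge. The finite-size rate therefore
converges to $g_R(t)$ in the mean.
\\

\paragraph*{Slow-ramp analysis.}
For white noise, the relaxation of the averaged state of one mode to the
maximally mixed state is known~\cite{JABS}. Statement (E) requires the joint
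distribution of two modes. We obtain it from master equations for higher spins,
which were used for a single spin in Ref.~\cite{PS}.

Take two modes $k,k'$ with $\Delta\Delta'\ne0$ and $\eps\ne\eps'$, where primes
refer to $k'$. For Legendre polynomials, $P_\ell(z)P_{\ell'}(z')$ is a matrix
element, between unit vectors, of the two Bloch rotations in the representation
with spins $\ell$ and $\ell'$. The average of this representation matrix evolves
with the generator
\begin{gather*}
\mathcal G(h)=-2i\mathcal H(h)-2\xi^2Z^2,\qquad Z=J_z+J_z',\\
\mathcal H(h)=hZ+aJ_z+a'J_z'+\Delta J_x+\Delta'J_x' .
\end{gather*}
Along this evolution the squared norm of a vector $\psi$ decreases at the rate
$4\xi^2\|Z\psi\|^2$.

We claim that $\|e^{\mathcal G(h)}\|<1$ unless $\ell=\ell'=0$. If the claim
fails, some $\psi\ne0$ keeps its norm. The span $\mathcal V$ of the vectors
$e^{s\mathcal G}\psi$, $0\le s\le1$, is then annihilated by $Z$ and invariant
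under $\mathcal H$.

The Lie algebra generated by $Z$ and $\mathcal H$ contains
$\Delta J_y+\Delta'J_y'$ and $\Delta J_x+\Delta'J_x'$, which arise from
commutators with $Z$. It therefore contains $aJ_z+a'J_z'$ and
$\Delta^2J_z+\Delta'^2J_z'$. Since $\eps\ne\eps'$, either $a\ne a'$ or
$\Delta^2\ne\Delta'^2$. So the algebra contains $J_z$ and $J_z'$ separately, and
it is all of $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. Its elements that
annihilate $\mathcal V$ form an ideal containing $Z$, and the only such ideal is
the whole algebra. This forces $\ell=\ell'=0$ and proves the claim.

By compactness the bound is uniform for $h$ between $h_i$ and $h_f$. In a unit
time interval $h$ changes by $O(1/T)$, so for large $T$ each such interval
contracts the norm by a fixed factor. Thus $\av{P_\ell(z)P_{\ell'}(z')}\to0$ for
$(\ell,\ell')\ne(0,0)$. Polynomials are dense in the continuous functions, so
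$z$ and $z'$ become independent and uniform on $[-1,1]$.

Almost every pair $(k,k')$ satisfies our conditions. In addition,
$0\le-\ln L_k\le-\ln\cos^2(\eps_kt)$, and the last function is square integrable
in $k$. Dominated convergence gives $\av{g_R}\to g_\infty$ and
$\av{g_R^2}\to g_\infty^2$, where we have used
\[
\int_0^1dz\,\ln(\cos^2\vartheta+z^2\sin^2\vartheta)
=2\vartheta\cot\vartheta-2 .
\]
With $\vartheta=\pi/2-|y|$, the right side has the form \eqref{eq:cusp} with
$B(k,0)=\pi$. The summation over modes then applies to $g_\infty$ with
$f_k=1/2$.

It remains to show that $f_k\to1/2$. Condition on the noise up to the time
$T-1$, and apply the uniform bounds stated after Eq.~\eqref{eq:Fhat} to the last
unit of time. They bound $\partial_zF$ independently of $T$. Weak convergence of
$z_k$ then implies convergence of its density at $z=0$. This completes the proof
of (E).
\\

\paragraph*{Position of the result in the debate.}
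The extended $XY$ chain of Ref.~\cite{Ansari} has the form \eqref{eq:H} after
conjugation by $\sigma^x$. We use the parameters of that paper: $J_1=1$,
$J_2=2$, and a staggered field swept from $-10$ to $10$ at velocity $v$. With
$c_k=\cos(k/2)$, they give $a_k=2\cos k$, $\Delta_k=2c_k$, $h_f=-h_i=20$ and
$T=20/v$. Hence
\begin{gather*}
\eps_k^2=4\big[c_k^2+(9+2c_k^2)^2\big],\\
\Theta_k=\arctan\frac{c_k}{11-2c_k^2}
+\arctan\frac{c_k}{9+2c_k^2}+\frac{80c_k}{v}.
\end{gather*}
Both increase with $c_k\in[0,1]$. The only stationary points are $k=\pi$, which
is never active, and $k=0$, where $\Theta_k$ is largest. Since
$\Theta_0=\arctan(10/49)+80/v$, the mode $k=0$ is active exactly for
\begin{equation}
v<v_*=\frac{80}{\arctan(49/10)}\approx58.4 .
\label{eq:vstar}
\end{equation}
At this point $\eps_0=2\sqrt{122}$, $r=2$ and $\kappa=-45/(2\eps_0)$.

For $v<v_*$ and any noise obeying Eq.~\eqref{eq:S}, $\bar g$ is therefore smooth
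except at the times $t_n=x_n/\eps_0$. There its singular part is
\begin{equation}
-\frac43\,f_0\,\eps_0^2\sqrt{\frac{2}{45\,t_n}}\;[t-t_n]_+^{3/2}\,[1+o(1)],
\label{eq:XY}
\end{equation}
with $f_0>0$. For $v>v_*$ the function $\bar g$ is analytic, and at $v=v_*$ it
is smooth. The claim that $\bar g$ is always smooth~\cite{Comment,JABS} thus
fails in the very model under dispute.

The region $v<v_*$ strictly contains the DQPT region of the population-matched
protocol. Indeed, if $k$ is not active, then $z_k$ has a fixed sign by
Eq.~\eqref{eq:limit} and is nonzero almost surely by (A). So $\av{p_k}\ne1/2$.
This holds for all $k$ when $v\ge v_*$. By continuity and compactness, it still
holds for $v$ slightly below $v_*$. The boundary reported in Ref.~\cite{Ansari}
starts at $2\pi/\ln2\approx9.06$ and moves down as the noise grows, whereas
$v_*$ does not move.

The theorem also identifies cases in which the expected smoothing does occur.
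For the transverse-field $XY$ chain, $a_k=-\cos k$ and $\Delta_k=\gamma\sin k$,
so the points $0$ and $\pi$ are never active. If $\gamma\neq0$ and
$|h_f|<|1-\gamma^2|$, there is a band extremum at
$\cos k_*=h_f/(1-\gamma^2)$. It produces $3/2$ singularities for all
sufficiently long ramps. The Ising chain, $\gamma=1$, has no interior stationary
point when $h_f\ne0$, and then $\bar g$ is smooth. This agrees with the
simulations of noisy Ising ramps in Ref.~\cite{JABS}. For $h_f=0$ the Ising band
is flat and $k=\pi/2$ is always active, so the cusps themselves survive.
\\

\paragraph*{Operational meaning.}
The function $\bar g$ can be obtained in two steps.
\begin{enumerate}
\item Run the ramp repeatedly with one stored noise waveform, measure the
probabilities $p_k$, and form $g_R(t)$.
\item Repeat this with independent waveforms and average the results.
\end{enumerate}
No auxiliary state is prepared. The Comment's objection that a rate built from
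$\av{p_k}$ cannot detect the effect of the noise on purity does not carry over,
because $\bar g$ depends on the whole distribution of $z_k^2$. For example, at
order $t^2$ the population-matched rate exceeds $\bar g$ by
$\frac{t^2}{2\pi}\int_0^\pi dk\,\eps_k^2\,\mathrm{Var}(z_k)$, which vanishes
without noise. Statement (E) also clarifies the plateau $\av{p_k}\approx1/2$
found for slow ramps in Refs.~\cite{Ansari,JLEJ}. In the slow limit the
individual $p_k$ are uniform on $[0,1]$, and they do not concentrate at $1/2$.
\\

\paragraph*{Conclusion.}
The return rate averaged over noise realizations can have DQPTs without any
pure-state substitution. Its singular times and exponents are fixed by the final
band, and its phase boundary by a speed limit. The noise enters the leading
singularities only through the amplitudes $f_{k_*}$. These are positive for any
nonzero noise and tend to $1/2$ for slow ramps with white noise, but we have no
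quantitative lower bound on them for weak noise or near $v_*$. Our results
assume that the noise stops at the end of the ramp. We have determined exactly
where $\bar g$ is smooth. Whether it is also analytic at all those times when
active modes exist, as in the Ising chain, remains open.

\end{document}
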